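\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}
\newtheorem{innerthm}{Theorem}
\newenvironment{reptheorem}[1]{\renewcommand\theinnerthm{\ref*{#1}}\innerthm}{\endinnerthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}

\title{A direct coloring of binary projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\chi_q(n)$ be the least number of colors in a coloring of the points of $\PG(n-1,q)$ without a monochromatic line.
Bishnoi, Cames van Batenburg and Ravi derived the bound
\[
\chi_2(n)\le \lfloor 2n/3\rfloor+1
\]
from a recursion on the dimension and a partition of $\PG(3,2)$ into elliptic quadrics.
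We give a short direct proof that uses no induction and no quoted result.
The color of a point is read from a table with three rows, and a monochromatic line is ruled out by looking at one block of three coordinates.
The same idea lowers the leading constant in their bound on $\chi_q(n)$ for every prime power $q\notin\{2,5,8,9\}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The points of the binary projective space $\PG(n-1,2)$ are the nonzero vectors of $\F_2^n$, and three points $x,y,z$ form a line when $x+y+z=0$.
A coloring of the points is \emph{proper} if it has no monochromatic line, that is, if every color class is sum-free.
We write $\chi_2(n)$ for the least number of colors in a proper coloring, and define $\chi_q(n)$ in the same way for $\PG(n-1,q)$.

Coloring each vector by the position of its leading $1$ shows that $\chi_2(n)\le n$.
The first saving is $\chi_2(4)=3$, which goes back to the work of Greenwood and Gleason~\cite{GG} on Ramsey numbers (see also \cite{Ebert,SunCohen}).
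The values $\chi_2(5)=4$ and $\chi_2(6)=5$ are due to Rosa~\cite{Rosa} and to Fug\`ere, Haddad and Wehlau~\cite{FHW}, respectively.
Bishnoi, Cames van Batenburg and Ravi~\cite{BCR} proved the following general bound, and showed that it is attained for $n\le7$.

\begin{theorem}\label{thm:main}
For all $n\ge2$,
\[
\chi_2(n)\le\lfloor 2n/3\rfloor+1.
\]
\end{theorem}

Their proof, the only earlier one we know, iterates the recursion
\begin{equation}\label{eq:recursion}
\chi_q(n)\le\chi_q(d)+\chi_q(n+1-d)-1
\end{equation}
from the base case $\chi_2(4)=3$.
To obtain \eqref{eq:recursion}, they reserve one color of a quotient space, lift the points of that color to an auxiliary space, and show that the lift is linear and injective on every line that could be monochromatic.
This is related to the template constructions for Schur numbers \cite{AH,Ageron}.

\textit{In this paper}, we prove Theorem~\ref{thm:main} by modifying the leading-$1$ coloring so that all positions divisible by $3$ share a single color.
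The obstacle is that two vectors of the shared color must not first differ at such a position.
We therefore cut each vector into blocks $abc$, and give it the shared color only if $c=ab$ in every block after the leading one.
A vector that fails this test in some block takes one of the two colors belonging to that block.

\textit{Over larger fields}, the same idea goes beyond what has been obtained from \eqref{eq:recursion}.

\begin{theorem}\label{thm:q}
Let $q\ge3$ be a prime power and let $d=\max\{3,\lfloor (q+1)/4\rfloor^2\}$. Then
\[
\chi_q(n)\le n/d+O_q(1).
\]
\end{theorem}

The leading constants in \cite{BCR} are $1/2$ for $q=3,4$, then $1/3$ for $q=5$, and $2/q$ for $q\ge7$.
The constant $1/d$ is smaller unless $q\in\{5,8,9\}$, and it is about $16/q^2$ for large $q$.

Section~\ref{sec:binary} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:nonbinary}, which is not needed for it, proves Theorem~\ref{thm:q}.
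We close with an open problem in Section~\ref{sec:further}.

\section{Upper bound for binary spaces}\label{sec:binary}

Write a point as a binary word $x=x_{n-1}\dots x_1x_0$, padded on the left with zeros, and cut it into \emph{blocks} $x^{(j)}=x_{3j+2}\,x_{3j+1}\,x_{3j}$.
The leftmost nonzero block is the \emph{head} of $x$, and each block to the right of it is a \emph{tail}.
Label the head and the tails by the following table.
The zero blocks to the left of the head get no label.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
\text{label} & \text{heads} & \text{tails}\\ \hline
0 & 00\underline{1} & 000,\ 010,\ 100,\ 111\\
1 & 0\underline{1}0,\ 0\underline{1}1,\ 1\underline{1}1 & 011,\ 101\\
2 & \underline{1}00,\ \underline{1}01,\ \underline{1}10 & 001,\ 110
\end{array}
\]

\begin{lemma}\label{lem:block}
Let $\{x,y,z\}$ be a line.
If $x^{(j)},y^{(j)},z^{(j)}$ all carry the same label, then they are tails with label $0$.
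\end{lemma}

\begin{proof}
Suppose that one of them, say $z^{(j)}$, is a head.
Then $x$ and $y$ agree to the left of block $j$, so $x^{(j)}$ and $y^{(j)}$ are two heads or two tails, and their sum is $z^{(j)}$.
Two heads are impossible, since their underlined digits cancel.
Two tails are impossible too: distinct tails have a sum other than $001$ in row $0$, the sum $110$ in row $1$, and the sum $111$ in row $2$.

So all three blocks are tails.
If their label were $1$ or $2$, then two of them would be equal and the third would be $000$, which has label $0$.
\end{proof}

\begin{reptheorem}{thm:main}
For all $n\ge2$,
\[
\chi_2(n)\le\lfloor 2n/3\rfloor+1.
\]
\end{reptheorem}

\begin{proof}
If some block $x^{(j)}$ has a label $i\ne0$, choose any such block and give $x$ the color $3j+i$.
Otherwise give $x$ the color $0$.

By Lemma~\ref{lem:block}, no line has color $3j+i$ with $i\in\{1,2\}$.
No line has color $0$ either, by the same lemma applied at the rightmost of its three heads.

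A point of color $3j+i$ has a $1$ in position $3j+i$ or further left, so $3j+i<n$.
Hence the nonzero colors are among the $\lfloor 2n/3\rfloor$ elements of $\{1,\dots,n-1\}$ that are not divisible by $3$.
\end{proof}

\begin{remark}
For $n=4$ the table gives the classical $3$-coloring of $\PG(3,2)$.
For $n\equiv1\pmod 3$, always choosing the leftmost available block gives one of the colorings that arise by iterating the construction in \cite{BCR}.
What is new is the reason why the coloring is proper.
In \cite{BCR}, a step applies only to the points left uncolored by all earlier steps, because this is what makes the successive lifts preserve lines.
Lemma~\ref{lem:block} asks only whether a word is zero to the left of block $j$.
This is why no lift or induction is needed, and why any available block may be chosen.
\end{remark}

\section{Upper bounds for non-binary spaces}\label{sec:nonbinary}

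Let $q\ge3$.
Represent each point of $\PG(n-1,q)$ by the vector whose leftmost nonzero coordinate is $1$.
Cut it into $\lceil n/d\rceil$ blocks of length $d$, and define its head and tails as before.
The heads belong to the set $P$ of such representatives for $\PG(d-1,q)$.
Every line can be written as
\[
\ell=\{z\}\cup\{x+\lambda z:\lambda\in\F_q\},
\]
where the leading $1$ of $z$ is strictly to the right of that of $x$.

Two functions take the place of the table.
The first is an arbitrary $g:P\to\F_q$.
The second is a function $f:\F_q^{d-1}\to\F_q$ with $f(0)=0$ that is not affine on any affine line.
Let $p\in P$ have its leading $1$ in coordinate $i$.
For $y\in\F_q^d$, let $\pi_p(y)$ be $y-y_ip$ with coordinate $i$ deleted, and put
\[
T_p=\{y\in\F_q^d: y_i-f(\pi_p(y))=g(p)\}.
\]
In the linear coordinates $(\pi_p(y),y_i)$, this set is the graph of $f+g(p)$.
So $T_p$ meets every affine line with direction $p$, and it contains no affine line.

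Color a point $x$ with head $p=x^{(h)}$ as follows.
If $g(p)=0$, its color is $h$.
If $g(p)\ne0$, its color is any $j$ such that $x^{(j)}$ is a tail lying in $T_p$, and is $p$ if there is no such $j$.
This uses at most $\lceil n/d\rceil+|P|$ colors.
Since $0\notin T_p$ when $g(p)\ne0$, a point whose color is an index $j$ has a nonzero block $j$.

\begin{lemma}\label{lem:heads}
If $\ell$ is monochromatic and $x$ has head $x^{(h)}$, then $z^{(h)}\ne0$.
\end{lemma}

\begin{proof}
Suppose that $z^{(h)}=0$, so that all points $x+\lambda z$ have the same head $p$.
If the color of $\ell$ is an index $j$, then $z^{(j)}\ne0$.
Hence $j\ne h$, and $T_p$ contains the affine line $x^{(j)}+\F_qz^{(j)}$, a contradiction.
Otherwise the color is $p$, so $z$ has head $z^{(j)}=p$ in some block $j$ to the right of block $h$.
But then $x^{(j)}+\lambda p\in T_p$ for some $\lambda$, and $x+\lambda z$ does not have color $p$.
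\end{proof}

To choose $f$ and $g$ we use the norm $N_s:\F_q^s\cong\F_{q^s}\to\F_q$, a form of degree $s$ that vanishes only at $0$.
If $v(\lambda)$ is a polynomial of degree $e\ge1$ with coefficients in $\F_q^s$, then $N_s(v(\lambda))$ has degree exactly $es$.
The idea of avoiding lines by adding norms of different degrees comes from F\"uhrer and Taranchuk~\cite{FT}.

\begin{reptheorem}{thm:q}
Let $q\ge3$ be a prime power and let $d=\max\{3,\lfloor (q+1)/4\rfloor^2\}$. Then
\[
\chi_q(n)\le n/d+O_q(1).
\]
\end{reptheorem}

\begin{proof}
By Lemma~\ref{lem:heads}, it suffices to choose $f$ and $g$ so that no line $\ell$ with $z^{(h)}\ne0$ is monochromatic.
The heads of the points of such a line all lie in block $h$ and form a line of $\PG(d-1,q)$.

\emph{Case 1: $d=3$.}
Take $f=N_2$, which has degree $2<q$ on every affine line.
Let $g$ be the indicator function of the three sides of a triangle in $\PG(2,q)$ with the vertices removed.
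This classical blocking set meets every line and, as $q\ge3$, contains none.
So some but not all points of $\ell$ have color $h$.

\emph{Case 2: $d=r^2$, where $r=\lfloor(q+1)/4\rfloor\ge2$.}
Let $S=\{3,5,\dots,2r-1\}$.
The elements of $S$ add up to $d-1$, and $2s<q$ for every $s\in S$.
Split each $v\in\F_q^{d-1}$ into pieces $v[s]\in\F_q^s$, one for each $s\in S$, and define
\[
f(v)=\sum_{s\in S}N_s(v[s]),\qquad g(p)=\sum_{s\in S}N_{2s-2}(\hat p[s]).
\]
Here $\hat p$ is $p$ with its leading $1$ deleted, and $\hat p[s]$ is padded with zeros to length $2s-2$.
On every affine line the degree of $f$ lies in $S$, so $f$ is not affine there.

The heads $p(\lambda)=x^{(h)}+\lambda z^{(h)}$ are distinct and have their leading $1$ in a common coordinate $i$.
Thus $g(p(\lambda))$ is a polynomial whose degree is a positive multiple of $4$ and less than $q$.
In particular it has a nonzero value, so $\ell$ is not monochromatic in color $h$.
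As the heads are distinct, $\ell$ is not monochromatic in a color from $P$ either.

Finally, suppose that $\ell$ has color $j\ne h$, and put $y(\lambda)=x^{(j)}+\lambda z^{(j)}$. Then
\[
y(\lambda)_i-f\bigl(\pi_{p(\lambda)}(y(\lambda))\bigr)=g(p(\lambda))\qquad\text{for all }\lambda\in\F_q.
\]
The argument of $f$ has degree at most $2$ in $\lambda$, so the summand $N_s$ is constant or has degree $s$ or $2s$.
Both sides therefore have degree less than $q$, and they agree as polynomials.
However, the numbers $1$, $s$ and $2s$, for $s\in S$, are pairwise distinct and not divisible by $4$.
So the degree of the left side is not a positive multiple of $4$, a contradiction.
\end{proof}

\section{Further directions}\label{sec:further}

The gain in Section~\ref{sec:nonbinary} comes from using several shared colors and letting the test on the tails depend on the head.
We were not able to profit from this freedom when $q=2$, where any two vectors form an affine line.

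\begin{problem}
Can a test on the tails that depends on the head give $\chi_2(n)\le\alpha n+O(1)$ for some $\alpha<2/3$?
\end{problem}

\end{document}
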